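\documentclass[nofootinbib,preprint,amsmath,amssymb,aps,pre]{revtex4-2}

\newtheorem{result}{Result}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\Wm}{W^{B^-}}
\newcommand{\Wp}{W^{B^+}}

\begin{document}

\title{Exact Winning Probabilities in the Simultaneous Yorke's Game of Survival}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the game in which one player tries to hold an orbit inside a transient chaotic region while another, moving at the same time, tries to expel it. The winning sets of Alfaro, Cape\'ans and Sanju\'an leave this game undecided for some initial conditions. We let the players randomize and determine the probability of escape under optimal play. For a class of unimodal maps that includes every logistic map with $\mu>4$, and for all control bounds, we prove a dichotomy: either the expelling player wins everywhere with probability one, or both players have a positive chance at every undecided point. We also derive a product formula for the probability, with optimal strategies and a necessary and sufficient condition for its validity. This solves the game in closed form for tent maps of slope $2<\lambda\le3$ at all control bounds, and for the logistic map with $\mu=4.5$ outside a small explicit set of bounds. Finally, we show that for this logistic map the set of bounds at which information is useless is not invariant under rescaling.
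\end{abstract}

\maketitle

\section{Introduction}

When two agents act on the same dynamical system with opposite aims, a control problem becomes a game \cite{Marden,Akiyama}. Transient chaos is a natural arena for such games. Almost every orbit leaves the chaotic region, but small perturbations can hasten the escape or postpone it forever.

In Yorke's game of survival \cite{Aguirre}, a player who sees each move of the adversary can survive on the tent map even with the weaker control. This idea grew into the partial control method, with its safe sets and safety functions \cite{Sabuco,Capeans}, which is related to set invariance and viability \cite{Bertsekas,Aubin}. Das and Yorke \cite{Das} analyzed the bifurcations of one-dimensional safe sets, and identified the role of gaps whose length is twice the control bound.

Alfaro, Cape\'ans and Sanju\'an \cite{Alfaro} extended the method to three orders of play. They gave an algorithm for the \textit{winning sets}, the initial conditions from which a player is sure to win, and explored these sets numerically for the logistic map with $\mu=4.5$. With simultaneous moves they found a \textit{no winning region}, where their method leaves the game unsolved. They also observed that information often does not change the winning sets, and that their parameter diagrams look self-similar.

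In this paper, we treat the no winning region by letting the players choose their controls at random. The general framework is that of stochastic and recursive games \cite{Shapley,Everett,Nowak}. On finite state spaces, simultaneous games of escape are well understood \cite{deAlfaro,Chatterjee}. We also use the classical solution of hide and seek on a segment by covering and packing \cite{Ruckle,Garrec}. To our knowledge, these tools have not been applied to Yorke's game.

Our main contribution is to find the winning probabilities themselves. For unimodal maps we determine, for all control bounds, exactly which initial conditions have escape probability $0$, which have probability $1$, and which lie in between. Under a sharp condition, we show that the game is a chain of hide and seek rounds along the uncontrolled orbit, so that the escape probability is the reciprocal of an explicit integer. All results are proved analytically, and the decimals that appear are evaluations of closed expressions.

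The paper is organized as follows. Section~\ref{sec:Game} describes the game, and Sec.~\ref{sec:Solve} contains the general results. In Sec.~\ref{sec:App} we apply them to the logistic and tent maps and discuss the value of information. We end with our conclusions.

\section{The Game}
\label{sec:Game}

Think of a penalty kick. The kicker and the goalkeeper choose a side at the same moment, and either of them would win by knowing the choice of the other. No plan guarantees success, yet the game has a definite answer: each player should toss a coin. The no winning region is of this nature.

Let $Q$ be a compact subset of a Euclidean space $X$, and let $f:Q\to X$ be continuous. The state evolves as
\begin{equation}
x_{n+1}=f(x_n)+u_n+v_n,\qquad |u_n|\le a,\quad |v_n|\le b .
\end{equation}
Player $A$ chooses $u_n$ and wins as soon as the orbit leaves $Q$. Player $B$ chooses $v_n$ and wins if this never happens. The bounds $a,b>0$ are called $u_0^A,u_0^B$ in Ref.~\cite{Alfaro}. We write
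\begin{equation}
d=b-a
\end{equation}
for the net strength of $B$.

The dilated set $S\oplus r$ is the union of the closed balls of radius $r$ centered in $S$. The shrunk set $S\ominus r$ consists of the centers of the closed balls of radius $r$ contained in $S$. For each operation $T$ in Table~\ref{tab:sets}, put
\begin{equation}
S_0=Q,\qquad S_{n+1}=f^{-1}\bigl(T(S_n)\bigr).
\label{eq:sculpt}
\end{equation}
The compact set $S_n$ consists of the points from which $B$ is sure to survive $n$ steps. Dilating and shrinking commute with decreasing intersections of compact sets. Hence $S=\bigcap_nS_n$ satisfies $S=f^{-1}(T(S))$, and it is the largest subset of $Q$ with $f(S)\subset T(S)$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|l|}
\hline
\textbf{Limit set} & \textbf{Operation} $T(S)$ & \textbf{Situation}\\
\hline
$\Wm$ & $(S\ominus a)\oplus b$ & $B$ is ignorant of the move of $A$\\
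\hline
$K$ & $S\oplus d$ & $B$ plays alone with bound $d>0$\\
\hline
$\Wp$ & $(S\oplus b)\ominus a$ & $B$ is informed of the move of $A$\\
\hline
\end{tabular}
\caption{The two winning sets of player $B$ from Ref.~\cite{Alfaro}, and the one-player set $K$.}
\label{tab:sets}
\end{table}

We write $K_n$ for the sets \eqref{eq:sculpt} that decrease to $K$. For $d>0$ we have $(S\ominus a)\oplus b\subset S\oplus d\subset(S\oplus b)\ominus a$, and so
\begin{equation}
\Wm\subset K\subset\Wp .
\label{eq:sandwich}
\end{equation}
The winning sets of the informed and the ignorant player $A$ are $W^{A^+}=Q\setminus\Wm$ and $W^{A^-}=Q\setminus\Wp$. The no winning region is
\begin{equation}
NW=\Wp\setminus\Wm .
\end{equation}

In the simultaneous game, a \textit{strategy} assigns to each past history a probability distribution on the player's controls, in a Borel measurable way. At each step the two controls are drawn independently.

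\section{Solving the game: the escape probability}
\label{sec:Solve}

\subsection{The value of the game}

We first replace the iteration of sets by an iteration of functions. For a lower semicontinuous (l.s.c.) function $\phi:X\to[0,1]$, let $\Phi\phi=1$ outside $Q$ and
\begin{equation}
\Phi\phi(x)=\min_{\beta}\ \sup_{|u|\le a}\int\phi\bigl(f(x)+u+v\bigr)\,\beta(\mathrm dv),\qquad x\in Q,
\label{eq:Phi}
\end{equation}
where $\beta$ runs over the distributions of the control of $B$. Let $U_0$ equal $0$ on $Q$ and $1$ outside, and let $U_{n+1}=\Phi U_n$. The next result adapts standard facts \cite{Everett,Nowak,deAlfaro} to our setting.

\begin{result}
\label{r:value}
The functions $U_n$ increase to a function $U=\Phi U$ with the following properties.

(i) From any $x\in Q$, player $B$ can keep the probability of escape at most $U(x)$. For every $\varepsilon>0$, player $A$ can make it at least $U(x)-\varepsilon$.

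(ii) $U(x)=0$ if and only if $x\in\Wm$.

(iii) If $\Wm$ is empty, then $U\equiv1$. In this case $A$ wins with probability one by drawing its controls independently and uniformly, and the probability of survival decays exponentially in time.
\end{result}

\pf The distributions $\beta$ form a compact metrizable convex set in the weak topology. The integral in Eq.~\eqref{eq:Phi} is l.s.c.\ in $(x,\beta)$, because $\phi$ is an increasing limit of bounded Lipschitz functions. So is its supremum over $u$. An l.s.c.\ function of two variables, the second in a compact metrizable space, has a minimizer in the second variable that is a Borel function of the first \cite[Prop.~7.33]{BS}. This gives a Borel minimizer $\beta(x)$.

By the minimax theorem \cite{Fan}, a minimum and a supremum over convex sets can be exchanged if the function is affine in each variable, and is l.s.c.\ in the minimizing variable, which ranges over a compact set. Thus
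\begin{equation}
\Phi\phi(x)=\sup_{\alpha}\ \min_{|v|\le b}\int\phi\bigl(f(x)+u+v\bigr)\,\alpha(\mathrm du),
\label{eq:dual}
\end{equation}
where $\alpha$ runs over the finitely supported distributions of the control of $A$. The inner minimum is l.s.c.\ in $x$ and in the atoms and weights of $\alpha$. Therefore $\Phi\phi$ is l.s.c., and $\alpha$ may be restricted to a fixed countable family.

Since $\Phi$ is monotone and $U_1\ge U_0$, the $U_n$ increase to an l.s.c.\ function $U$. Minima over a compact set commute with increasing limits of l.s.c.\ functions, so $\Phi U=U$.

(i) Stop the orbit when it leaves $Q$. If $B$ uses the minimizer $\beta(x)$ for $\phi=U$, then $U(x_n)$ is a supermartingale that equals $1$ after an escape. This gives the first bound. For the second, fix $n$ with $U_n(x)\ge U(x)-\varepsilon/2$. At time $j<n$, let $A$ use the first $\alpha$ in the countable family that comes within $\varepsilon/(2n)$ of the supremum in Eq.~\eqref{eq:dual} for $\phi=U_{n-j-1}$. The mean of $U_0(x_n)$ is then at least $U(x)-\varepsilon$.

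(ii) and (iii) Clearly $U=0$ on $\Wm$. Now let $A$ play uniformly. The probability of escape within $n$ steps is at least $P_n(x)$, where $P_0=U_0$, $P_{n+1}=1$ outside $Q$, and
\[
P_{n+1}(x)=\min_{|v|\le b}\bigl\langle P_n(f(x)+u+v)\bigr\rangle_u,\qquad x\in Q .
\]
The brackets denote the uniform average over $u$. Each $P_n$ is l.s.c.\ by Fatou's lemma. Let $S_n$ be the sets \eqref{eq:sculpt} that decrease to $\Wm$. If $x\in Q\setminus S_{n+1}$, then for each $v$ some $u$ takes the orbit out of the closed set $S_n$, and hence a set of $u$ of positive measure does so. By induction, $P_n>0$ outside $S_n$, which proves (ii).

If $\Wm$ is empty, then some $S_n$ is empty by compactness. Thus $P_n\ge\theta$ on $Q$ for some $\theta>0$, and $B$ survives $jn$ steps with probability at most $(1-\theta)^j$. \done

\subsection{A product formula}

From now on $Q=[0,1]$ and $f$ is \textit{unimodal with escape}. By this we mean that:
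\begin{itemize}
\item $f(0)=f(1)=0$, and $f$ is continuous, strictly increasing on $[0,x_c]$ and strictly decreasing on $[x_c,1]$, with $f(x_c)>1$;
\item no interval of positive length stays in $Q$ forever under $f$.
\end{itemize}
Tent maps of slope greater than $2$ are of this kind. So are logistic maps with $\mu>4$, whose nonescaping points form a Cantor set \cite{Kraft}.

Let $d>0$, and call the components of $\mathbb R\setminus K$ \textit{gaps}. Since $0,1\in K$, the two unbounded gaps form the exterior of $Q$. The complement of $K\oplus d$ is the disjoint union of the open intervals $G'\ominus d$, taken over the gaps $G'$ of length $|G'|>2d$. Since $K=f^{-1}(K\oplus d)$, the bounded gaps are exactly the components of the sets $f^{-1}(G'\ominus d)$. Each bounded gap $G$ therefore has a unique \textit{successor} $G'$, with
\begin{equation}
f(G)\subset G'\ominus d,
\end{equation}
and every bounded gap longer than $2d$ is the successor of two gaps.

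A point $x\in Q\setminus K$ leaves $Q$ without control after a finite number $\tau(x)$ of steps. Let $G_j$ be the gap that contains $f^j(x)$, and define
\begin{equation}
N(x)=\prod_{j=1}^{\tau(x)-1}k(G_j),\qquad k(G)=1+\left\lfloor\frac{2b}{|G|}\right\rfloor .
\label{eq:N}
\end{equation}
An empty product is $1$, and we put $N=\infty$ on $K$. The chain $G_1,G_2,\dots$ depends only on the gap containing $x$, so $N$ is constant on each gap.

\begin{result}
\label{r:product}
Let $f$ be unimodal with escape, and let $b>a$.

(i) $\Wp=\{x\in Q:N(x)\ge2\}$, and $U\ge1/N$ on $Q$.

(ii) The formula
\begin{equation}
U(x)=\frac1{N(x)}\quad\text{for all }x\in Q
\label{eq:main}
\end{equation}
holds if and only if $\Wm=K$. Both players then have optimal strategies that use finitely many controls at each state.

(iii) $\Wm=K$ whenever all components of $K$ have length at least $2a$. This is the case if $f$ has Lipschitz constant $L$, $b\ge(2L-1)a$ and $2a\le1$.
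\end{result}

\pf Consider one move from a point $x$ in a bounded gap, and put $y=f(x)$. If the successor is unbounded, then $y>1+d$ and the control $u=a$ wins at once. Otherwise the successor is $G'=(l,r)$, and
\begin{equation}
l+d<y<r-d .
\label{eq:y}
\end{equation}
Write $g=r-l$ and $k=k(G')$, so that $(k-1)g\le2b<kg$. The players have the following options.

\begin{itemize}
\item {\bf Player $A$ covers.} Divide $[-b,b]$ into $k$ equal closed parts with centers $\gamma_i$. Let $u_i$ be the point of $[-a,a]$ nearest to $u_i^*=(l+r)/2-y-\gamma_i$. For $v$ in part $i$, the point $y+u_i^*+v$ is within $b/k<g/2$ of the center of $G'$. If $u_i^*>a$, replacing it by $a$ lowers this point, but leaves it at least $y-d>l$. The case $u_i^*<-a$ is symmetric. Hence $y+u_i+v\in G'$ in all cases. By choosing $i$ uniformly, $A$ reaches $G'$ with probability at least $1/k$.

\item {\bf Player $B$ spreads out.} The controls $v_i=-b+(i-1)g$, for $i=1,\dots,k$, are admissible. For any $u$, at most one of the points $y+u+v_i$ lies in the open interval $G'$. By choosing $i$ uniformly, $B$ falls into $G'$ with probability at most $1/k$.
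\end{itemize}

(i) Covering at every step makes the orbit follow the whole chain of gaps and escape with probability at least $1/N(x)$. If $N(x)=1$, this strategy is deterministic and always wins, so $x\notin\Wp$.

If $2\le N(x)<\infty$, some gap $(l,r)$ of the chain has length at most $2b$. An informed $B$ cancels the controls of $A$ until $y=f(x_n)$ lies in that gap. By Eq.~\eqref{eq:y}, $y+u\in[l-b,r+b]$, so $B$ can move to $l$ or to $r$. Both points lie in $K\subset\Wp$. This proves (i).

(ii) If Eq.~\eqref{eq:main} holds, then $U=0$ on $K$, and $\Wm=K$ by Result~\ref{r:value} and Eq.~\eqref{eq:sandwich}.

Conversely, suppose that $\Wm=K$, and let $G'=(l,r)$ be a bounded gap longer than $2d$. The point $l+d$ is the image of a point of $K=\Wm$. Hence there is a control $v$ with
\[
[\,l+d+v-a,\ l+d+v+a\,]\subset K .
\]
The left end of this interval is at most $l+2d<r$, and its right end is at least $l$. Since it avoids $(l,r)$, it must be $[l-2a,l]$. In the same way, $[r,r+2a]\subset K$.

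By Eq.~\eqref{eq:y}, every point $y+u+v$ lies in $(l-2a,r+2a)$. An orbit that misses $G'$ therefore lands in $\Wm$, where $B$ is sure to win. By spreading out at every step, $B$ limits the probability of escape to $1/N(x)$. Together with (i), this proves Eq.~\eqref{eq:main} and the optimality of both strategies.

(iii) If all components of $K$ have length at least $2a$, then $(K\ominus a)\oplus b=K\oplus d$, and so $K\subset\Wm$.

Now assume the stated bounds. If $f(x_c)\le1+d$, then $K=Q$. Otherwise $f$ maps each component of $K_{n+1}$ onto a component of $(K_n\oplus d)\cap[0,\infty)$. If the components of $K_n$ have length at least $2a$, those of $K_{n+1}$ thus have length at least $(2a+d)/L\ge2a$. The bound holds for $K_0$, and it passes to the decreasing intersection $K$. \done

\subsection{The no winning region}

The next result needs no condition on the control bounds.

\begin{result}
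\label{r:dichotomy}
Let $f$ be unimodal with escape, and let $a,b>0$. If $\Wm$ is empty, then $U\equiv1$. Otherwise $b>a$, and
\begin{equation}
U=0\ \text{on }\Wm,\qquad 0<U<1\ \text{on }NW,\qquad U=1\ \text{on }W^{A^-}.
\end{equation}
\end{result}

\pf The first case is Result~\ref{r:value}(iii). Suppose that $\Wm$ is not empty. Then neither is $\Wm\ominus a$, so $\Wm$ contains a closed interval $I$ of length $2a$. If $b\le a$, an informed $A$ could cancel every control of $B$, and $I$ would stay in $Q$ forever under $f$. Hence $d>0$.

In view of Result~\ref{r:value}(ii), it remains to show that $U<1$ on $\Wp$. We first show that an informed $B$ can steer the orbit into $I$, and then that an ignorant $B$ can guess the required moves.

\textit{Steering.} An informed $B$ can produce any net control $u+v\in[-d,d]$. From $x\in K$, it can therefore reach in exactly $j$ steps any point of $J_j$, where
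\[
J_0=\{x\},\qquad J_{j+1}=Q\cap\bigl(f(J_j)\oplus d\bigr).
\]
Each $J_j$ is a closed interval that meets $K$. If none contained $0$ or $1$, the intersection with $Q$ would never remove anything. The interval $J_1$, of length $2d$, would then stay in $Q$ forever, which is excluded. Since $f(0)=f(1)=0$, it follows that $J_j=[0,t_j]$ for large $j$.

We have $f(t)\ge t$ on $[0,x_c]$, since otherwise some interval $[0,t]$ would be mapped into itself. Thus $t_{j+1}\ge\min(1,t_j+d)$ if $t_j\le x_c$, while $t_{j+1}=1$ if $t_j\ge x_c$. So $J_j=Q$ for all large $j$.

From $x\in\Wp\setminus K$, the strategy in the proof of Result~\ref{r:product}(i) reaches one of two fixed points $l,r\in K$ at a fixed time. Consequently, from every $x\in\Wp$ an informed $B$ can force the orbit to be in $I$ at some fixed time $j$. This means that $x\in R_j$, where
\[
R_0=I,\qquad R_{j+1}=f^{-1}\bigl((R_j\oplus b)\ominus a\bigr).
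\]

\textit{Guessing.} Each $R_j$ is a finite union of closed intervals of positive length. This follows by induction, because every component of $(R_j\oplus b)\ominus a$ contains a component of $R_j$, and both branches of $f$ cover $Q$.

Choose $M_j$ equally spaced controls in $[-b,b]$, including both ends, with spacing smaller than the shortest component of $R_j$. Let $x\in R_{j+1}$. For every $u$, the interval $f(x)+u+[-b,b]$ meets a component of $R_j$. That component either contains an end of the interval or lies inside it. In both cases, one of the $M_j$ controls takes the orbit into $R_j$.

By choosing uniformly among these controls at each step, $B$ goes from $R_j$ to $I\subset\Wm$ with probability at least $1/(M_0\cdots M_{j-1})$, whatever $A$ does. Hence $U<1$ on every $R_j$. \done

Thus, when $\Wm$ is not empty, all four winning sets of Ref.~\cite{Alfaro} can be read from the single function $U$.

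\section{Application of the Game in the Logistic and Tent Maps}
\label{sec:App}

To apply these results we must decide when $\Wm$ is empty. For $d>0$, let $W^\circ=(\Wm\ominus a)\oplus a$. This compact set is the union of the components of $\Wm$ of length at least $2a$, and
\begin{equation}
f(\Wm)\subset W^\circ\oplus d .
\label{eq:long}
\end{equation}
In particular, $\Wm$ is empty if $W^\circ$ is.

\subsection{Exploring the control bounds of the logistic map}

We take $f(x)=4.5\,x(1-x)$, as in Ref.~\cite{Alfaro}. In the coordinate $z=x-1/2$, the region is $|z|\le1/2$ and the map is $F(z)=\frac58-\frac92z^2$. Its inverse branches are $\pm s$, with $s(y)=\frac16\sqrt{5-8y}$. For $0\le d<1/8$ put
\begin{equation}
h=\tfrac16\sqrt{1-8d},\qquad p=s(h-d),\qquad q=s(d-h).
\end{equation}
We have $h>d$ exactly when $d<d_1=(\sqrt{13}-2)/18\approx0.0892$. Define
\begin{equation}
2a_*(d)=\begin{cases}
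1/2-q, & 0<d<d_1,\\
1/2-h, & d_1\le d<1/8,\\
1, & d\ge1/8 .
\end{cases}
\end{equation}

\begin{result}
\label{r:logistic}
For the logistic map with $\mu=4.5$, the escape probability is given by Table~\ref{tab:logistic}. For $d\ge0.033$, the set $\Wm$ is nonempty if and only if $a\le a_*(d)$.
\end{result}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
\textbf{Control bounds} & \textbf{Escape probability}\\
\hline
$d\le0$, or $a>a_*(d)$ & $1$ everywhere\\
\hline
$d\ge1/8$, \ $a\le a_*(d)$ & $0$ everywhere\\
\hline
$d_1\le d<1/8$, \ $a\le a_*(d)$ & $1$ for $|z|<h$, and $0$ elsewhere\\
\hline
$0.033\le d<d_1$, \ $a\le a_*(d)$ & $1$ for $|z|<h$,\\
 & $1/(1+\lfloor b/h\rfloor)$ for $p<|z|<q$, and $0$ elsewhere\\
\hline
$0<d<0.033$, \ $b\ge8a$ & $1/N$\\
\hline
\end{tabular}
\caption{Solution of the simultaneous game for $\mu=4.5$, with $z=x-1/2$ and $d=b-a$.}
\label{tab:logistic}
\end{table}

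\pf The case $d\le0$ follows from Result~\ref{r:dichotomy}, and the last row from Result~\ref{r:product} with $L=4.5$.

For $d\ge1/8$ we have $K=Q$. For $d<1/8$ we have $K_1=\{h\le|z|\le1/2\}$. If moreover $d\ge d_1$, then $K_1\oplus d=Q\oplus d$, and so $K=K_1$. In these two cases every component of $K$ has length $2a_*$. Hence $\Wm=K$ if $a\le a_*$, and $W^\circ$ is empty otherwise.

Now let $0<d<d_1$. Then $d_1<h<1/6$, $p<\sqrt5/6<q$, and
\[
K_2=\{h\le|z|\le p\}\cup\{q\le|z|\le1/2\}.
\]
The outer components are the shorter ones, since $p-h>s(1/6)-1/6>0.15>1/2-q$. As $d$ grows, $q$ decreases and $p$ increases. At $d=0.033$ we have $0.404<q<0.4042$ and $p>0.3382$, so that $q-p<2d$. For $d\ge0.033$ this gives $K_2\oplus d=K_1\oplus d$, and so $K=K_2$. The fourth row now follows from Result~\ref{r:product}, because the successor of the two side gaps is the central gap, of length $2h$.

It remains to show that $\Wm$ is empty if $0<d<d_1$ and $2a>1/2-q$. The derivative of $q$ with respect to $d$ has modulus $[1+1/(9h)]/(9q)<0.7$. Hence $1/2-q-1.4d$ is decreasing. It is positive at $d_1$, where $q=\sqrt5/6$. Therefore $a>0.7d$.

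Suppose that $W^\circ$ is not empty. It is symmetric under $z\mapsto-z$, and it lies in $h\le|z|\le p$ because the outer components of $K_2$ are too short. Let $[\zeta-\rho,\zeta+\rho]$ be the smallest interval containing its positive half. Then $\zeta\ge\rho$ and
\[
0.7d<a\le\rho\le p/2<0.19 .
\]
On this interval $F\ge h-d$, which is at distance greater than $d$ from the negative half. So Eq.~\eqref{eq:long} gives
\begin{equation}
F(\zeta-\rho)\le\zeta+\rho+d,\qquad F(\zeta+\rho)\ge\zeta-\rho-d .
\label{eq:hull}
\end{equation}
Subtracting, we get $9\zeta\le1+d/\rho<17/7$. The function $F(\zeta-\rho)-\zeta-\rho$ decreases in $\zeta$ for $\zeta\ge\rho$. Evaluating it at $\zeta=17/63$, the first inequality in \eqref{eq:hull} yields
\begin{equation}
d>0.027+\tfrac{10}7\rho-\tfrac92\rho^2 .
\label{eq:contra}
\end{equation}
Since $d<\frac{10}7\rho$, this forces $\rho>0.077$. The right side of \eqref{eq:contra} is concave, and it exceeds $0.1$ at both $\rho=0.077$ and $\rho=0.19$. Thus $d>0.1>d_1$, a contradiction. \done

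For example, at $(b,a)=(0.12,0.05)$ the no winning region is $p<|z|<q$, with $p\approx0.3604$ and $q\approx0.3846$. There $U=1/2$, exactly as in the penalty kick.

The bounds not covered by Table~\ref{tab:logistic} satisfy $0<d<0.033$ and $a<0.048$. They occupy less than $8\%$ of the window $(b,a)\in[0,0.2]\times[0,0.1]$ explored in Ref.~\cite{Alfaro}. Of the five sample games in that work, the table covers all but $P3$, where $(b,a)=(0.038,0.016)$.

The game $P3$ shows that the escape probability is not always the reciprocal of an integer. Here $d=0.022$. Consider the set
\[
S=\bigl\{z:\ |z|\in[0.18,0.22]\cup[0.26,0.32]\cup[0.42,0.46]\bigr\}.
\]
Its components are longer than $2a$. Their images $[0.4072,0.4792]$, $[0.1642,0.3208]$ and $[-0.3272,-0.1688]$ lie in $S\oplus d$. Hence $S\subset\Wm$, and Result~\ref{r:dichotomy} gives $0<U<1$ throughout $NW$.

Next, $h\approx0.1513$, $p\approx0.3319$ and $q\approx0.4094$. The points $z=\pm0.47$ have image $-0.36905\in(-q+d,-p-d)$, and both $q-p$ and $2h$ exceed $2b$. So $N=1$ at these points, and $A$ wins from them. From $z=1/2$, whose image is $-1/2$, an informed $A$ also wins: it expels the orbit if $v<a$, and otherwise moves it to $-0.47$ with $u=0.03-v$. Therefore the escape probability $\varepsilon$ at $z=1/2$ is positive.

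Finally, start at $z=h\in K$, whose image is $1/2+d$. Let $A$ play $u=a$ with probability $\omega=1/(2-\varepsilon)$, and $u=a-0.03$ otherwise. If $v>-b$, the first control expels the orbit. If $v=-b$, the orbit moves to $1/2$ or to $0.47$, and the mean of $U$ is $\omega\varepsilon+1-\omega=\omega$. By Eq.~\eqref{eq:dual} and Result~\ref{r:dichotomy}, we conclude that $1/2<U<1$ at $z=h$.

\subsection{Boundary games in the tent map}

For the tent map $f(x)=\lambda\min(x,1-x)$ with $2<\lambda\le3$, we can find the whole boundary at which the ignorant player $B$ starts to win, and the solution is complete. For $d>0$ put $c=d/(\lambda-1)$ and
\begin{equation}
g_j=(\lambda-2+2c)\lambda^{-j}-2c,\qquad E_j=c+(1-c)\lambda^{-j}.
\end{equation}
These numbers satisfy $g_{j+1}=(g_j-2d)/\lambda$ and $E_{j+1}=(E_j+d)/\lambda$, with $g_0=\lambda-2$ and $E_0=1$. Let $n\ge0$ be the first index with $g_n\le2d$.

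\begin{result}
\label{r:tent}
Let $2<\lambda\le3$. If $d\le0$ or $2a>E_n$, then $\Wm$ is empty and $U\equiv1$. Otherwise $\Wm=K$. For each $j=1,\dots,n$ there are then $2^{j-1}$ gaps of length $g_j$, on which
\begin{equation}
U=\prod_{i=1}^{j-1}\frac1{1+\lfloor2b/g_i\rfloor},
\label{eq:tent}
\end{equation}
and $U=0$ on the rest of $Q$.
\end{result}

\pf The case $d\le0$ follows from Result~\ref{r:dichotomy}. If $n=0$, then $K=Q$ and the claim is immediate. Let $n\ge1$.

The inverse branches of $f$ are $\psi_0(y)=y/\lambda$ and $\psi_1(y)=1-y/\lambda$. For binary words of length at most $n$, define intervals by
\[
C_\emptyset=Q,\qquad C_{iw}=\psi_i\bigl((C_w\oplus d)\cap[0,\infty)\bigr).
\]
By induction on $j\le n$, the intervals with words of length $j$ are the components of $K_j$, and each $C_w$ with a word of length $j-1$ splits into $C_{w0}$, $C_{w1}$ and a gap of length $g_j$ between them. Since $g_n\le2d$, we have $K_n\oplus d=K_{n-1}\oplus d$, and so $K=K_n$.

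The length of $C_{iw}$ lies between $(|C_w|+d)/\lambda$ and $(|C_w|+2d)/\lambda$, and it takes the lower value when $0\in C_w$. Hence $|C_{0\cdots0}|=E_n$, and every component $C$ of $K$ satisfies
\[
E_n\le|C|\le H,\qquad H=E_n+c\,(1-\lambda^{1-n}).
\]
If $2a\le E_n$, Result~\ref{r:product} gives $\Wm=K$ and Eq.~\eqref{eq:tent}.

Now let $2a>E_n$. We claim that
\begin{equation}
H+2d\le\lambda E_n .
\label{eq:key}
\end{equation}
After substitution, this reads $\lambda c\le(\lambda-1+c)\lambda^{-n}$. Since $g_{n-1}>2d$, we have $g_n>0$, that is, $\lambda c<[\lambda(\lambda-2)/2+\lambda c]\lambda^{-n}$. So it suffices that $\lambda(\lambda-2)/2+d\le\lambda-1$. As $2d<g_0=\lambda-2$, this follows from $(\lambda+1)(\lambda-2)\le2(\lambda-1)$, which holds for $2<\lambda\le3$.

Call a component of $K$ \textit{lost} if it does not meet $W^\circ$. The component $C_{0\cdots0}$ is lost, being shorter than $2a$. Let $w$ have length $n-1$, suppose that one of $C_{w0},C_{w1}$ is lost, and let $C$ be the other one. The gaps of $K_{n-1}$ are longer than $2d$, so only these two components come within distance $d$ of $f(C_{iw})\subset C_w\oplus d$. By Eq.~\eqref{eq:long},
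\[
f(\Wm\cap C_{iw})\subset C\oplus d,\qquad i=0,1 .
\]
By Eq.~\eqref{eq:key}, the set $\Wm\cap C_{iw}$ has diameter at most $(H+2d)/\lambda<2a$. Thus both $C_{0w}$ and $C_{1w}$ are lost.

We may therefore delete the last symbol of a lost word and put either symbol in front, and the new word is lost. After $n$ such operations we obtain every word. So $W^\circ$ is empty, and $U\equiv1$ by Result~\ref{r:value}. \done

For the slope $\lambda=3$ of the original game \cite{Aguirre}, the only values of $U$ are $0$, $1/2$ and $1$. To see this, we may assume $n\ge2$ and $2a\le E_n$. Since $E_n<g_n+3d/2$, we get $2b<g_n+7d/2$. This is smaller than both $2g_{n-1}=6g_n+4d$ and $g_{n-2}=9g_n+8d$. Hence at most one factor in Eq.~\eqref{eq:tent} differs from $1$, and it equals $1/2$.

\subsection{When does information matter?}

Information leaves the winning sets unchanged exactly when $NW$ is empty. In Ref.~\cite{Alfaro} this was found numerically on a large set of control bounds. We now characterize this set for $b>a$, and examine it at small scales.

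\begin{result}
\label{r:info}
(i) Let $f$ be unimodal with escape, and let $b>a$. Then $NW$ is empty if and only if $\Wm=K$ and no gap has length in $(2d,2b]$.

(ii) Let $f$ be the logistic map with $\mu=4.5$. For every $\eta>0$ there is $d_0>0$ such that $NW$ contains an interval whenever $0<d<d_0$ and $a\ge\eta d$.
\end{result}

\pf (i) By Eq.~\eqref{eq:sandwich}, $NW$ is empty if and only if $\Wm=K=\Wp$. By Result~\ref{r:product}(i), $\Wp\setminus K$ is a union of gaps, and it is nonempty exactly when some successor has length at most $2b$. The bounded successors are the bounded gaps longer than $2d$.

(ii) It suffices to find a gap with length in $(2d,2d+2\eta d)$. Let $0\le d\le0.01$. Start from the ends $\pm h$ of the central gap, and repeat the following operation: move both ends inward by $d$, and apply an inverse branch. We use $+s$ for the first $n$ operations and $-s$ for the next $m$. The inward directions are carried along by the branches, even if the ends cross. Let $g_{m,n}(d)$ be the final signed length. If it is positive, all earlier lengths exceeded $2d$, and so it is the length of a gap.

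The branch $+s$ maps $[-0.2,0.45]$ into $[0.19,0.43]$, and $-s$ is negative. All arguments of $s$ are therefore at most $0.45$, where $|s'|\le2/3$. As $d$ grows, each end moves inward at some speed $\sigma$. Initially $\sigma=1/(9h)<1$, and one operation replaces $\sigma$ by $|s'|(\sigma+1)$. Thus $0\le\sigma\le2$ throughout.

In each of the last $m$ operations, the distance $\delta$ from an end to the fixed point $-1/2$ becomes at most $\frac23(\delta+d)$. For large $m$ and small $d$, any prescribed number of final operations therefore have $|s'|$ arbitrarily close to $|s'(-1/2)|=2/9$. The final speed is then close to $2/7$, the fixed point of $\sigma\mapsto\frac29(\sigma+1)$, uniformly in $n$. Integrating the speeds of both ends, we find an $M$ such that
\begin{equation}
\bigl|g_{m,n}(d)-g_{m,n}(0)+\tfrac47d\bigr|\le\tfrac12\eta d
\label{eq:drift}
\end{equation}
for all $m\ge M$, all $n$, and all $d$ below a bound that depends only on $\eta$.

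Now take $d=0$. The iterates of $+s$ converge geometrically on $Q$ to the fixed point $5/18$, where $|s'|=2/5$, and those of $-s$ converge geometrically to $-1/2$. The function $\log|s'|$ is Lipschitz on $Q$. By the chain rule, the moduli of the derivatives of the iterates, divided by $(2/5)^n$ and $(2/9)^m$ respectively, converge uniformly to positive continuous functions $\chi_+$ and $\chi_-$. Hence, as $m,n\to\infty$,
\[
g_{m,n}(0)=\bigl(\kappa+o(1)\bigr)\left(\tfrac29\right)^m\left(\tfrac25\right)^n,\qquad
\kappa=\chi_-\!\left(\tfrac5{18}\right)\int_{-1/6}^{1/6}\chi_+(z)\,\mathrm dz>0 .
\]

The ratio $\log(9/2)/\log(5/2)$ is irrational, by unique factorization. So, for any lower bound on $m$ and $n$, the spacing between consecutive numbers of the form $m\log(9/2)+n\log(5/2)$ tends to zero at infinity. For every small $d$ we can thus choose $m,n\ge M$ with
\[
\bigl|g_{m,n}(0)/d-\bigl(\tfrac{18}7+\eta\bigr)\bigr|<\tfrac12\eta .
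\]
By Eq.~\eqref{eq:drift}, $2d<g_{m,n}(d)<2d+2\eta d\le2b$. \done

The tent and logistic maps behave differently here. For the tent map of slope $3$, with $b\ge5a$ and $2a\le1$, Results~\ref{r:product}(iii) and~\ref{r:info}(i) show that $NW$ is nonempty exactly when
\begin{equation}
3^{j+1}<1+\frac1d\le3^j\left(3+\frac{2a}d\right)\quad\text{for some }j\ge1 .
\end{equation}
Along a ray with fixed $b/a\ge5$, information is thus alternately useful and useless, with period $\log3$ in $\log(1+1/d)$.

For the logistic map, this alternation stops on every ray with $b>a$, and close enough to the origin information always matters. The set of bounds with $b>a$ at which it is useless is nonempty by Table~\ref{tab:logistic}, but no rescaling toward the origin maps this set into itself. The resemblance between scales noted in Ref.~\cite{Alfaro} is therefore not an exact self-similarity of this set.

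\section{Conclusions}

We have shown that the simultaneous game of survival has a definite outcome at every initial condition once the players may randomize. For unimodal maps with escape, everything depends on whether the ignorant player $B$ has a single winning point. If it has none, blind noise defeats it from every initial condition. If it has one, both players have a positive chance throughout the no winning region.

When $\Wm$ coincides with the one-player set $K$, and only then, the escape probability is $1/N$, with $N$ given by Eq.~\eqref{eq:N}. This solves the game for tent maps with $2<\lambda\le3$ at all control bounds. For the logistic map with $\mu=4.5$, it solves the game outside a set of bounds contained in $0<b-a<0.033$, $a<0.048$. We have also found that the incommensurate expansion rates of the two fixed points of this map destroy the scale invariance that the value of information shows in the tent map.

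We have not obtained a closed formula in the remaining set of bounds. There the escape probability is the limit of the iteration \eqref{eq:Phi}, for which we give no rate of convergence, and it obeys Results~\ref{r:product}(i) and~\ref{r:dichotomy}. The game $P3$ shows that a formula for this set must allow values other than reciprocals of integers.

\end{document}
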